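\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\mathbf r}
\newcommand{\tr}[1]{\langle #1\rangle}
\begin{document}

\title{The complete set of conservation laws on a ``Unique Worldline'', the Hubble law and nested clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The roots of a polynomial system in space and time can be regarded as identical particles on a Unique Worldline (UW). Kassandrov and Khasanov showed that they obey many additive and correlation-type conservation laws, together with the Hubble law. We determine all polynomial conservation laws of this dynamics, with any number of derivatives and correlated particles, once the degrees of the system exceed an explicit bound. Up to identically vanishing terms, they are the polynomials in two explicit series of algebraically independent additive charges. There are exactly $s(s+2)(s+3)/2$ independent time-independent additive laws with derivatives up to order $s$, and no law of the form ``kinetic plus potential energy''. We also construct irreducible implicit UWs whose particles are always real and subluminal, obey the Hubble law, and form pairs and nested clusters of any depth.
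\end{abstract}

\section{Unique Worldline, Vieta's formulas and the problem of completeness}

Three real polynomial equations
\begin{equation}\label{UW}
F_a(t,\rr)=0,\qquad a=1,2,3,\qquad \rr=(x,y,z),
\end{equation}
define a curve in space-time. Its real and complex roots $\rr_i(t)$ can be read as identical point particles. This is the algebraic form given in \cite{KK13} to the ``one-electron Universe'' of Wheeler and Feynman \cite{Feynman}.

Let $d_a=\deg F_a$, and call $(d_1,d_2,d_3)$ the \emph{type} of the UW. We call the UW \emph{nondegenerate} under two conditions. First, the parts of the $F_a$ of degree $d_a$ in $\rr$ alone have no common complex zero except $\rr=0$; this is the resultant condition of \cite{KKM14}. Second, the $N=d_1d_2d_3$ roots are distinct for some $t$, hence for all but finitely many.

Vieta's formulas then give conservation of momentum, of an analogue of energy, and of quantities with higher derivatives \cite{KKM14}. Kassandrov and Khasanov \cite{KK23} added laws with multi-particle correlations, called the dynamics \emph{super-conservative}, and derived the Hubble law with $H=1/t$. Angular momentum falls outside their scheme. For implicit worldlines its conservation was checked on examples \cite{KKM14,Chala}. Pairing and clustering of roots were found for explicitly parameterized worldlines \cite{KKM15}, and were left as an open problem for implicit ones \cite{KK23}. None of these works determines whether further laws exist.

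To pose that question, call a real polynomial $P$ in $\rr,\dot\rr,\ddot\rr,\dots$ a \emph{density}. The \emph{degree} of a monomial is its number of factors, its \emph{weight} is its total number of differentiations, and its \emph{order} is that of its highest derivative. We write $D=d/dt$ and define the \emph{trace}
\[
\tr P=\sum_{i=1}^N P(\rr_i,\dot\rr_i,\dots).
\]
An \emph{observable} is a polynomial in $t$ and in the traces of nonconstant monomials, the traces being treated as formal variables. It is \emph{conserved} on a UW if its value does not depend on $t$. All multi-particle sums are observables, by repeated use of identities such as $\sum_{i\ne j}A_iB_j=\tr A\tr B-\tr{AB}$.

Two series of densities will be needed:
\begin{align*}
V_k&=\{f(\rr):\ f\text{ homogeneous of degree }k\}, &&k\ge1,\\
W_k&=\{\mathbf g(\rr)\cdot\dot\rr:\ \mathbf g\text{ homogeneous of degree }k-1,\ \mathbf g\cdot\rr\equiv0\}, &&k\ge2.
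\end{align*}
For example, $W_2$ is spanned by the components of $\rr\times\dot\rr$. Let $e$ run through fixed bases of these spaces. Put $m(e)=k$ on $V_k$ and $m(e)=k-2$ on $W_k$, and define
\begin{equation}\label{QZ}
\begin{aligned}
Q_{e,j}&=\sum_{l=0}^{m(e)-j}\frac{(-t)^l}{l!}\tr{D^{j+l}e}, &&0\le j\le m(e),\\
Z_{e,j}&=\tr{D^je}, &&j>m(e).
\end{aligned}
\end{equation}
We call the $Q_{e,j}$ \emph{charges}. The $Z_{e,j}$ will turn out to vanish on every nondegenerate UW. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $\Phi$ be an observable of degree at most $p$ in the traces, built from monomials of degree at most $k$ and weight at most $w$. Suppose that $\Phi$ is conserved on all nondegenerate UWs of one type with}
\begin{equation}\label{bound}
d_a\ge(p+1)(2w+1)+k,\qquad a=1,2,3.
\end{equation}
\emph{Then there are a unique polynomial $\Psi$ with constant coefficients and finitely many observables $A_{e,j}$ such that}
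\begin{equation}\label{main}
\Phi=\Psi(Q)+\sum A_{e,j}Z_{e,j}.
\end{equation}
\emph{Conversely, every observable \eqref{main} is conserved on all nondegenerate UWs of all types. No nonzero polynomial in the charges vanishes on all these UWs.}
\medskip

Conservation passes to limits within a type. So the Theorem is unchanged if one also demands, as in \cite{KK23}, that all leading coefficients be nonzero.

The conservation of the charges rests on the classical mechanism of Abel's trace theorem \cite{Griffiths}. For plane curves, the identities $Z=0$ are the Reiss relation and its higher analogues, whose converses are known \cite{Green,Wood,Weimann}; see \cite{BVY} for relations in higher dimension. What is new here is completeness, for space curves and for nonlinear observables.

The paper is arranged as follows. Sect.~2 shows that the charges are conserved and relates this to the Hubble law. Sect.~3 finds all densities whose trace stays finite when two roots merge. Sect.~4 proves the Theorem and draws its consequences. Sect.~5 constructs the clusters, and Sect.~6 concludes.

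\section{Traces, charges and the Hubble law}

Consider any algebraic curve with $N$ branches $\rr_i(t)$, and suppose that
\begin{equation}\label{growth}
|\rr_i(t)|\le C(1+|t|)\quad\text{for all complex }t.
\end{equation}
A nondegenerate UW has this property. Otherwise the unit vectors $\rr/|\rr|$, along a sequence of solutions with $|\rr|/(1+|t|)\to\infty$, would accumulate at a common zero of the leading spatial forms.

At infinity each branch has a Puiseux expansion $\sum\mathbf c_\gamma t^\gamma$, and
\[
\dot\rr_i-\rr_i/t=\sum(\gamma-1)\mathbf c_\gamma t^{\gamma-1}.
\]
Linear growth and the Hubble law $\dot\rr_i-\rr_i/t\to0$ are therefore equivalent: each says that no exponent exceeds $1$.

The trace $\tr e$ is algebraic and single-valued, hence rational in $t$. Near a finite $t_0$, a bounded branch is a power series in some root of $t-t_0$, so $\dot\rr_i=o(|t-t_0|^{-1})$. Thus $\tr e$ has no poles and is a polynomial. For $e\in V_k$ it is $O(t^k)$. For $e\in W_k$ the Hubble law gives
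\[
\mathbf g(\rr_i)\cdot\dot\rr_i=\mathbf g(\rr_i)\cdot(\dot\rr_i-\rr_i/t)=o(t^{k-1}).
\]
In both cases $\deg\tr e\le m(e)$. Hence $Z_{e,j}=0$, and $Q_{e,j}$ is the $j$-th derivative of the polynomial $\tr e$ at $t=0$, which is a constant. This proves that every observable \eqref{main} is conserved.

Conversely, suppose that $\tr{x^k},\tr{y^k},\tr{z^k}$ are polynomials of degree at most $k$ for all $k\le N$. By Newton's identities, $x_i$ satisfies $x^N+A_1(t)x^{N-1}+\dots+A_N(t)=0$ with $\deg A_k\le k$, and similarly for $y_i$ and $z_i$. This implies \eqref{growth}. We have obtained:

\medskip\noindent\textbf{(A)} \emph{On an algebraic worldline, all the $\tr e$ are polynomials of degree at most $m(e)$ if and only if the Hubble law holds and no root escapes to infinity at a finite complex time. Every nondegenerate UW has these properties.}
\medskip

The case $W_2$ is the conservation of angular momentum. The argument works in any dimension. Applied to $(t,\rr)$ as functions of an inertial observer's time, it proves conservation of the angular momentum tensor, which was supported numerically in \cite{Chala}, whenever \eqref{UW} together with the light cone equation is nondegenerate.

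\section{Merging of roots and densities without poles}

When two roots merge their velocities become infinite, so a conserved sum requires cancellations. We describe such an event by a \emph{model fold}
\begin{equation}\label{fold}
\rr_\pm(\sigma)=\mathbf X(\sigma)\pm\sigma^{1/2}\boldsymbol\eta(\sigma),
\end{equation}
where $\sigma$ is the time measured from the event and $\mathbf X,\boldsymbol\eta$ are real vector polynomials. Call a density $P$ \emph{regular} if the Laurent polynomial $P[\rr_+]+P[\rr_-]$ has no pole for any model fold. The $D^je$ are regular, by the estimate at finite times in Sect.~2. We now show that there are no others.

Rescaling $\rr$ and $\sigma$ shows that each homogeneous component of a regular density is regular. So let $P$ be regular, of degree $m\ge1$ and weight $w$. Let $P(\cdot,\dots,\cdot)$ be its symmetric $m$-linear form. Its symbol $S$, in the sense of Gelfand and Dikii \cite{GD}, is defined by
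\[
P(\mathrm e^{\lambda_1\sigma}\mathbf b_1,\dots,\mathrm e^{\lambda_m\sigma}\mathbf b_m)
=\mathrm e^{\Lambda\sigma}S(\lambda;\mathbf b),\qquad \Lambda=\lambda_1+\dots+\lambda_m .
\]
Densities of degree $m$ and weight $w$ correspond bijectively to polynomials $S$ that are homogeneous of degree $w$ in $\lambda$, linear in each $\mathbf b_j$, and symmetric in the pairs $(\lambda_j,\mathbf b_j)$. The operator $D$ acts as multiplication by $\Lambda$.

Let $m\ge2$. Take the part of $P[\rr_+]+P[\rr_-]$ that is quadratic in $\boldsymbol\eta$, and polarize. We find that
\[
P(\sigma^\alpha\mathbf b_1,\sigma^\beta\mathbf b_2,\mathbf X_3,\dots,\mathbf X_m),
\qquad\alpha,\beta\in\{\tfrac12,\tfrac32,\dots\},
\]
has no pole for any polynomials $\mathbf X_j$. Only finitely many Taylor coefficients affect the polar part, so we may take $\mathbf X_j=\mathrm e^{\lambda_j\sigma}\mathbf b_j$.

Fix $\lambda_3,\dots,\lambda_m$ and all the $\mathbf b_j$. Then $S$ becomes the symbol $B(\lambda_1,\lambda_2)$ of a bilinear differential operator, which produces no pole from any pair $(\sigma^\alpha,\sigma^\beta)$. Its homogeneous components $B_n$ produce different powers $\sigma^{\alpha+\beta-n}$, so each has this property separately.

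For $n\ge2$ write $B_n=(\lambda_1+\lambda_2)B'+c\lambda_2^n$, and take $\alpha=\frac12$, $\beta=n-\frac32$. The first term is a total derivative and has no residue. The second has residue $c\,\beta(\beta-1)\cdots(\beta-n+1)$, so $c=0$. Differentiation cannot remove a pole, so $B'$ produces no poles either. By induction, $B_n$ is $(\lambda_1+\lambda_2)^{n-1}$ times a linear form for every $n\ge1$.

Writing $\partial_i=\partial/\partial\lambda_i$, we get $(\partial_1-\partial_2)^2S=0$. By symmetry $(\partial_i-\partial_j)^2S=0$ for all $i,j$. The identity
\[
2(\partial_i-\partial_1)(\partial_j-\partial_1)=(\partial_i-\partial_1)^2+(\partial_j-\partial_1)^2-(\partial_i-\partial_j)^2
\]
now shows that $S$ is affine on each hyperplane $\Lambda=\mathrm{const}$. For $w\ge1$, homogeneity gives $S=\Lambda^{w-1}S_1$ with $S_1$ linear in $\lambda$. This also holds trivially when $m=1$. Since $S_1$ is symmetric, it is the symbol of a density of weight one, and so
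\begin{equation}\label{reg}
P=D^{w-1}\big(\mathbf g(\rr)\cdot\dot\rr\big).
\end{equation}
Finally, $\mathbf g\cdot\dot\rr$ splits uniquely as $Df+\omega$ with $f\in V_m$ and $\omega\in W_m$ (where $W_1=0$), by taking $f=\mathbf g\cdot\rr/m$. Densities of weight zero lie in $V_m$, and $D$ is injective on densities without constant term. Thus:

\medskip\noindent\textbf{(B)} \emph{The $D^je$, $j\ge0$, form a basis of the regular densities without constant term. By \eqref{reg}, a nonzero homogeneous regular density has order equal to its weight.}

\section{Completeness of the super-conservative dynamics}

Call a nondegenerate UW \emph{generic} if the leading forms of the $F_a$, evaluated at $(1,\mathbf u)$, have $N$ distinct common roots $\mathbf u_i$. These are the asymptotic velocities.

\subsection*{Independent poles}

We shall use the following observation twice. Let $\Psi$ be a polynomial of degree at most $n$ on a finite-dimensional space, and let $\Psi_n$ be the symmetric $n$-linear form of its part of degree $n\ge1$. Consider
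\begin{equation}\label{polar}
Y(\tau)=\pi_1(\tau_1)+\dots+\pi_n(\tau_n)+h(\tau),
\end{equation}
where $\pi_i$ is a vector polynomial in $1/\tau_i$ without constant term, and $h$ is holomorphic at $\tau=0$. A term of $\Psi(Y(\tau))$ can contain negative powers of all $n$ variables only if it uses every $\pi_i$. The sum of these terms is exactly $n!\,\Psi_n(\pi_1,\dots,\pi_n)$. Hence:

\medskip\noindent\textbf{(C)} \emph{If $\Psi(Y(\tau))$ is holomorphic at $0$, then $\Psi_n(c_1,\dots,c_n)=0$ whenever each $c_i$ is a coefficient of $\pi_i$.}

\subsection*{Independence of the charges}

Let $q_{e,j}(\mathbf a,\mathbf u)$ be the value of $Q_{e,j}$ on a single straight line $\rr=\mathbf a+\mathbf ut$. These polynomials vanish at the origin. They are also linearly independent, as we now check. A relation of bidegree $(k-j,j)$ in $(\mathbf a,\mathbf u)$ has the form
\[
[t^j]\,f(\mathbf a+\mathbf ut)+[t^{j-1}]\,\mathbf g(\mathbf a+\mathbf ut)\cdot\mathbf u=0 .
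\]
Here $[t^j]$ extracts a coefficient, $f\in V_k$, $\mathbf g\cdot\dot\rr\in W_k$, and the second term is present only for $1\le j\le k-1$. Setting $\mathbf u=\mathbf a$ gives $f=0$. For $\mathbf u=\mathbf a+\varepsilon\mathbf b$, the identity $\mathbf g\cdot\rr=0$ gives
\[
\mathbf g(\mathbf a+\mathbf ut)\cdot\mathbf u=\varepsilon(1+t)^{k-2}\,\mathbf g(\mathbf a)\cdot\mathbf b+O(\varepsilon^2),
\]
so $\mathbf g=0$ as well.

Now suppose that a polynomial $\Psi$ of degree $n\ge1$, in finitely many charges, vanishes on all generic UWs of a type with $d_a\ge n$. Take $F_a=\ell_{a,1}\cdots\ell_{a,d_a}$ with affine-linear factors. For general factors this is a generic UW made of $N$ straight lines, one for each triple of factors. So $\Psi(\sum_{\rm lines}q)=0$ is an identity between rational functions of the coefficients of the factors.

For each $i\le n$, choose vectors $\mathbf a,\mathbf u$, numbers $\alpha,\beta$ and a basis $\mathbf b_1,\mathbf b_2,\mathbf b_3$, all depending on $i$. Let $\rho_1,\rho_2,\rho_3$ be the coordinates of $\rr-\mathbf a-\mathbf ut$ in this basis, and put
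\[
\ell_{1,i}=\rho_1,\qquad\ell_{2,i}=\rho_2,\qquad\ell_{3,i}=\rho_1+\rho_2+\tau_i\rho_3-\alpha-\beta t .
\]
This triple defines the line $\rr=\mathbf a+\mathbf ut+\mathbf b_3(\alpha+\beta t)/\tau_i$. At $\tau_i=0$, the spatial parts of any two of these three factors can be an arbitrary independent pair. So, for general data and general remaining factors, all other triples have independent spatial parts at $\tau=0$, and their lines are holomorphic there.

The vector of charges therefore has the form \eqref{polar}. The coefficient of $1/\tau_i$ is
\[
c_i=(\alpha\,\mathbf b_3\cdot\partial_{\mathbf a}+\beta\,\mathbf b_3\cdot\partial_{\mathbf u})\,q(\mathbf a,\mathbf u).
\]
By (C), $\Psi_n(c_1,\dots,c_n)=0$ for general data, and by continuity for all data. The possible $c_i$ span the whole space, because no nontrivial combination of the $q_{e,j}$ is constant. Thus $\Psi_n=0$, a contradiction.

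\medskip\noindent\textbf{(D)} \emph{No nonzero polynomial of degree at most $p$ in the charges vanishes on all generic UWs of a type with $d_a\ge p$.}

\subsection*{Inserting folds at fixed charges}

On a generic UW, the ratios $\rr_i/t$ are simple roots of $t^{-d_a}F_a(t,t\mathbf u)=0$ and are holomorphic in $1/t$. Add to each $F_a$ terms of degree less than $d_a-k$. This changes these equations by $O(t^{-k-1})$. It therefore changes $\rr_i$ by $O(t^{-k})$ and $\dot\rr_i$ by $O(t^{-k-1})$. For $e$ of degree at most $k$, the polynomial $\tr e$ changes by $O(1/t)$, that is, not at all. So \emph{such additions preserve all charges of degree at most $k$.}

Fix a generic UW $F^0$ of a type satisfying \eqref{bound}, with $w\ge2$, and a real time $t_0$. Put $M=2w$. Choose $n\le p$ model folds $(\mathbf X^i,\boldsymbol\eta^i)$ such that $\eta^i_x(0)\ne0$ and the numbers $x^i=X^i_x(0)$ are distinct. Near $(\sigma,\rr)=(0,\mathbf X(0))$, a fold with $\eta_x(0)\neq0$ is the zero set of
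\begin{align*}
G_1&=(x-X_x)^2-\sigma\eta_x^2,\\
G_2&=\eta_x(y-X_y)-\eta_y(x-X_x),\\
G_3&=\eta_x(z-X_z)-\eta_z(x-X_x).
\end{align*}
The Jacobian of $G$ in $(\sigma,y,z)$ at that point is $-\eta_x(0)^4\ne0$.

We place the $i$-th fold at time $t_0-\tau_i$ by Hermite interpolation. Let $J_i$ denote the Taylor polynomial of order $M$ in $(t,\rr)$ at the point $(t_0-\tau_i,\mathbf X^i(0))$. Let $\chi_i(x)$ be the polynomial of degree less than $n(M+1)$ that is congruent to $\delta_{ij}$ modulo $(x-x^j)^{M+1}$ for all $j$. Let $y=L_y(x)$, $z=L_z(x)$ be the curve through the points $\mathbf X^i(0)$ with $\deg L_y,\deg L_z<n$, and set
\[
H_1=\prod_i(x-x^i)^{M+1},\qquad H_2=(y-L_y)^{M+1},\qquad H_3=(z-L_z)^{M+1}.
\]
Define
\begin{equation}\label{family}
F^\tau_a=F^0_a+\sum_{i=1}^n\chi_i\,J_i\big[G^i_a(t-t_0+\tau_i,\rr)-F^0_a\big]+\sum_{b=1}^3\kappa_{ab}H_b .
\end{equation}
The added terms are polynomial in $\tau$. Their degree in $(t,\rr)$ is less than $(p+1)(M+1)\le d_a-k$. So, for real $\tau$, $F^\tau$ is a generic UW with the same charges of degree at most $k$ as $F^0$. At the $i$-th point it agrees with $G^i$ through order $M$.

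The $H_b$ have no common zeros other than the points $\mathbf X^i(0)$. Away from these points, the map $(\rr,\kappa)\mapsto F^\tau(t_0,\rr)$ at $\tau=0$ is a submersion. By Bertini's theorem we can choose real constants $\kappa_{ab}$ so that all other roots at $t=t_0$, $\tau=0$ are simple. These roots contribute holomorphically in $\tau$ to every trace at time $t_0$.

Near the $i$-th point put $\sigma=t-t_0+\tau_i$ and $\xi=x-x^i$. By the implicit function theorem, $\sigma,y,z$ are holomorphic functions of $(\xi,\tau)$ on the curve, and they agree with the model modulo $\xi^{M+1}$. Since $\sigma=\xi^2/\eta_x(0)^2+\dots$, the function $\zeta=\sqrt\sigma$ is a local coordinate, and it agrees with the model modulo $\xi^M$. Hence
\[
\rr=\mathbf X^i(\zeta^2)+\zeta\,\boldsymbol\eta^i(\zeta^2)+O(\zeta^M).
\]
Each application of $D=(2\zeta)^{-1}\partial_\zeta$ lowers the order in $\zeta$ by at most two. A density of weight at most $w=M/2$ therefore differs from its model value by a function holomorphic in $(\zeta,\tau)$. The sum of this difference over $\pm\zeta$ is holomorphic in $(\sigma,\tau)$. At $t=t_0$ we have $\sigma=\tau_i$, and we conclude:

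\medskip\noindent\textbf{(E)} \emph{On the family \eqref{family}, the traces at time $t_0$ of densities of weight at most $w$ have the form \eqref{polar}. Here $\pi_i$ is the polar part of the two-branch sum on the $i$-th model fold.}

\subsection*{Proof of the Theorem}

Let $s\le w$ bound the orders occurring in $\Phi$. Let $E$ be the span of the nonconstant monomials of degree at most $k$, weight at most $w$ and order at most $s$. By (B), the regular densities in $E$ are spanned by those $D^je$ that lie in $E$. Complete these to a basis of $E$ by densities $P_1,\dots,P_l$, and put $Y=(\tr{P_1},\dots,\tr{P_l})$. If $w\le1$, then $l=0$.

Write $\Phi$ in this basis and discard the terms containing a $Z$. What remains is a polynomial $\varphi(t,T,Y)$, where $T_{e,j}=\tr{D^je}$ and $j\le m(e)$. Inverting \eqref{QZ} gives
\[
T_{e,j}=\sum_{i=0}^{m(e)-j}\frac{t^i}{i!}\,Q_{e,j+i},
\]
so $\varphi=\widetilde\Phi(t,Q,Y)$. This polynomial has degree at most $p$ in $(Q,Y)$, and it contains only charges of degree at most $k$.

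Suppose that $\widetilde\Phi$ has degree $n\ge1$ in $Y$. Take any generic $F^0$ of the given type and any real $t_0$, and form the family \eqref{family} with $n$ folds. Choose a time $t_1$ at which all roots are simple for $\tau=0$. For small real $\tau$ with all $\tau_i\ne0$, conservation gives
\[
\widetilde\Phi\big(t_0,Q(F^0),Y(t_0;\tau)\big)=\widetilde\Phi\big(t_1,Q(F^0),Y(t_1;\tau)\big).
\]
By analytic continuation the same holds for complex $\tau$. The right-hand side is holomorphic at $\tau=0$.

By (C) and (E), the $n$-linear form in $Y$ of $\widetilde\Phi(t_0,Q(F^0),Y)$ vanishes on the polar coefficients of the $n$ folds. These coefficients depend polynomially on the folds. So the vanishing extends to all $n$-tuples of model folds, without the restrictions on $\eta_x^i(0)$ and $x^i$.

The polar coefficients of all model folds span $\mathbb R^l$. Otherwise a nontrivial combination of $P_1,\dots,P_l$ would be regular. Thus the $n$-linear form is zero. This holds for every $t_0$ and every generic $F^0$, so by (D) its coefficients are zero as polynomials in $(t,Q)$. That contradicts the choice of $n$.

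Hence $\widetilde\Phi=\widetilde\Phi(t,Q)$. Conservation now says that $\partial_t\widetilde\Phi$ vanishes on all generic UWs, and (D) gives $\partial_t\widetilde\Phi=0$. This proves \eqref{main}. Uniqueness of $\Psi$ and independence of the charges follow from (D). The converse was proved in Sect.~2. \hfill$\square$

\subsection*{Laws of a given order}

The derivation
\[
\delta=\partial_t+\sum_e\sum_{j<m(e)}T_{e,j+1}\,\frac{\partial}{\partial T_{e,j}}
\]
annihilates every charge, so $\delta\varphi=0$. For a given $e$ occurring in $\varphi$, let $j$ be the largest index for which $T_{e,j}$ occurs. If $j<m(e)$, the term $T_{e,j+1}\,\partial\varphi/\partial T_{e,j}$ cannot cancel. So $j=m(e)$, and $D^{m(e)}e$ has order at most $s$. Therefore \emph{a law of order at most $s$ involves only the charges of $V_1,\dots,V_s$ and $W_2,\dots,W_{s+1}$.} The following consequences hold under \eqref{bound}, modulo the vanishing terms in \eqref{main}.

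\begin{enumerate}
\item Every law containing only $t$, positions and velocities is a polynomial in the nine components of
\[
\tr{\dot\rr},\qquad\tr{\rr-t\dot\rr},\qquad\tr{\rr\times\dot\rr}.
\]
This is an analogue of Bruns' theorem in celestial mechanics \cite{Bruns}. In particular, $\frac12\tr{\dot\rr^2}+U$ is not conserved for any observable $U$ depending on positions and time alone.

\item The additive laws without explicit time are, up to a constant, the linear combinations of the $\tr{D^{m(e)}e}$. Those of order $s$ come from $V_s$ and $W_{s+1}$, whose dimensions are $(s+1)(s+2)/2$ and $s(s+2)$. Summing over orders, there are exactly
\[
s(s+2)(s+3)/2=6,\ 20,\ 45,\ \dots
\]
independent such laws of order at most $s$.

\item An $SO(3)$-equivariant vector field is radial, so $W_k$ contains no nonzero invariant. The scalar laws in item 2 are therefore spanned by $D^{2j}\tr{(\rr\cdot\rr)^j}$, $j\ge1$. The first is the energy analogue of \cite{KKM14,KK23}. The next has order four.

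\item Correlation laws bring no new constants of motion. For example, the pair law coming from the second Vieta formula is
\[
\sum_{i\ne j}(\dot x_i\dot x_j+x_i\ddot x_j)=Q_{x,1}^2-\tfrac12Q_{x^2,2}+\tr x\,Z_{x,2}.
\]
\end{enumerate}

\section{Recession of roots and nested clusters}

Suppose that $\mu$ roots share the asymptotic velocity of $\rr_i$. The Puiseux cycle of $\rr_i$ then has length at most $\mu$, so the Hubble law holds in the form
\[
\dot\rr_i=\rr_i/t+O(|t|^{-1/\mu}).
\]
The UW $x^\mu=t^{\mu-1}$, $y=z=0$ shows that this exponent is sharp. On a generic UW, $\mu=1$ and all roots separate linearly in $t$. This explains why randomly chosen systems show no clusters. Clusters are nevertheless compatible with nondegeneracy.

Fix $n\ge2$, distinct numbers $v_0,\dots,v_n\in(-\frac12,\frac12)$, and positive numbers $c_1,\dots,c_{n+2}$. Using maps of Boole's type \cite{Boole}, $R_k(x)=x-c_k/(x-v_kt)$, define
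\[
f_0=x-v_0t,\qquad f_k=(x-v_kt)^{2^{k-1}}f_{k-1}\big(t,R_k(x)\big).
\]
By induction, $f_k$ is a polynomial of total degree $2^k$, monic of degree $2^k$ in $x$. Consider the UW of type $(2^n,2,2)$
\begin{equation}\label{cluster}
f_n(t,x)=0,\qquad4y^2=t^2+4c_{n+1},\qquad4z^2=t^2+4c_{n+2}.
\end{equation}
Its leading spatial forms are multiples of $x^{2^n},y^2,z^2$.

Each root $\xi$ of $f_{k-1}$ produces two roots of $f_k$, the solutions of
\begin{equation}\label{step}
(x-\xi)(x-v_kt)=c_k .
\end{equation}
For real $t$ and $\xi$ they are real and distinct. Different $\xi$ give different roots, since $\xi=R_k(x)$. So all $N=2^{n+2}$ roots of \eqref{cluster} are real and distinct at all real times, and the UW is nondegenerate.

Differentiating \eqref{step} gives
\[
\dot x=\frac{(x-v_kt)\,\dot\xi+(x-\xi)\,v_k}{(x-v_kt)+(x-\xi)} .
\]
The two weights have the same sign, so this is a convex combination. By induction $|\dot x|<\frac12$. Also $|\dot y|,|\dot z|<\frac12$. All speeds are therefore below $\sqrt3/2$, in units where the speed of light is $1$.

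Now let $|t|\to\infty$, and write $\asymp$ for equality of orders of magnitude. By induction $\xi=v_jt+O(1/t)$ for some $j<k$. The solutions of \eqref{step} are then
\[
x^+=\xi+O(1/t),\qquad x^-=v_kt+O(1/t),
\]
with $|x^+-v_kt|\asymp|t|$ and $|x^--v_kt|\asymp1/|t|$. In particular, the Hubble law holds with error $O(t^{-2})$. If $x,x'$ descend from $\xi,\xi'$, then
\[
\xi-\xi'=(x-x')\Big[1+\frac{c_k}{(x-v_kt)(x'-v_kt)}\Big].
\]
Hence a common step $+$ preserves the order of a distance, and a common step $-$ divides it by $t^2$. Opposite steps give a distance $\asymp|t|$.

Label the roots of $f_n$ by words of $n$ signs, in the order of the steps. For two distinct roots we obtain
\[
|x-x'|\asymp|t|^{1-2\nu},
\]
where $\nu$ is the number of minus signs in the longest common ending of their words.

Fix the signs of $y$ and $z$; particles with different signs are at distance $\asymp|t|$. For $1\le\nu\le n-1$, the words ending in $\nu$ minus signs form a cluster of $2^{n-\nu}$ particles. Its diameter is $\asymp|t|^{1-2\nu}$, and its distance from the other particles is at least of order $|t|^{3-2\nu}$. Moreover, every word with second sign $-$ forms an isolated pair with the word differing from it in the first sign alone. So half of all the particles are paired.

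It remains to check that \eqref{cluster} is a single curve. Its solutions arise from $\mathbb C(t)$ by $n+2$ successive adjunctions of $\sqrt{h^2+4c_k}$. Here $h=\xi-v_kt$ in the first $n$ steps and $h=t$ in the last two. In each step $h$ is a nonconstant function on the smooth projective curve already obtained, so it has finitely many critical values. Choose $c_k>0$ so that $2i\sqrt{c_k}$ is not one of them. Then $h^2+4c_k$ has a simple zero and is not a square.

The final field thus has degree $N$ over $\mathbb C(t)$. It is generated by $t,x,y,z$, because each intermediate root is recovered through the $R_k$. All $N$ roots are therefore conjugate, and the curve is irreducible. We have proved:

\medskip\noindent\textbf{(F)} \emph{For every $n\ge2$ there is an irreducible nondegenerate implicit UW whose particles are always real, never collide and move slower than light. They obey the Hubble law and all the laws \eqref{main}. They form nested clusters of $2,4,\dots,2^{n-1}$ particles, with diameters of order $|t|^{3-2n},|t|^{5-2n},\dots,|t|^{-1}$.}

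\section{Conclusion}

Under the bound \eqref{bound}, the polynomial conservation laws of the UW dynamics are now completely known. Finiteness at the merging of two roots selects the traces of functions and of one-forms, and the Hubble law fixes how many derivatives make them constant. Every correlation law is a polynomial in the resulting additive charges, up to terms that vanish identically. The family \eqref{cluster} solves the problem posed in \cite{KK23} of combining an implicit UW with pairing and clustering.

The classification covers polynomial observables only. Some lower bound on the degrees is necessary, since for type $(1,1,1)$ even $\tr{\dot\rr^2}$ is conserved. We do not claim that \eqref{bound} is the best bound.

\end{document}
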